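\documentclass[12pt]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{enumitem}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}

\begin{document}

\title{Highly connected digraphs that cannot be split}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1983, Hajnal and Thomassen proved that every graph of sufficiently high
connectivity can be partitioned into two highly connected subgraphs.
K\"uhn, Osthus and Townsend proved the same for tournaments and asked whether
it holds for all digraphs. We show that it does not. For every $c$ we construct
a strongly $c$-connected digraph that has no partition into two parts of positive
minimum semidegree, and in which every subdigraph of minimum semidegree at
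least~$2$ meets every cycle. Thus the theorem that highly connected digraphs
have many disjoint cycles does not survive replacing even one of the cycles by a
strongly $2$-connected subdigraph. We also show that Stiebitz's bound $s+t+1$ for
splitting a graph into parts of minimum degrees $s\le t$ fails for digraphs by a
constant factor: minimum out-degree at least $\max\{2t-1,3s-2\}$ is necessary.
\end{abstract}

\maketitle

\noindent{\small Mathematics Subject Classification: 05C20, 05C38, 05C40, 05C70.}

\noindent{\small Keywords: Disjoint cycles, strong connectivity, vertex partition,
minimum out-degree, minimum semidegree.}

\section{Introduction}

Our digraphs are finite and have no loops or parallel arcs. Paths and cycles in
a digraph are directed, and \emph{disjoint} means vertex-disjoint. We write
$\delta^+(D)$ and $\delta^-(D)$ for the minimum out-degree and in-degree of a
digraph $D$, and $\delta^0(D)=\min\{\delta^+(D),\delta^-(D)\}$ for its
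\emph{minimum semidegree}. A digraph is \emph{strongly $c$-connected} if it has
more than $c$ vertices and remains strongly connected after the deletion of any
set of fewer than $c$ vertices. Such a digraph has minimum semidegree at least~$c$.

By the theorem of Corr\'adi and Hajnal~\cite{CH}, a graph with at least $3k$
vertices and minimum degree at least $2k$ has $k$ disjoint cycles.
Dirac~\cite{Di} asked for the $(2k-1)$-connected multigraphs without $k$ disjoint
cycles, and Kierstead, Kostochka and Yeager~\cite{KKY} listed them.
These results are the first case of a general principle: a graph of large
connectivity or degree can be split into pieces that each keep a prescribed
amount of it.

\begin{theorem}[\cite{Ha,Th83a}]\label{HT}
For all $s,t\in\mathbb Z^+$ there is $c$ such that the vertex set of every
$c$-connected graph can be partitioned into two sets, one inducing an
$s$-connected graph and the other a $t$-connected graph.
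\end{theorem}

\begin{theorem}[\cite{St96}]\label{St}
For all $s,t\in\mathbb Z^+$, the vertex set of every graph with minimum degree at
least $s+t+1$ can be partitioned into two sets inducing graphs of minimum degree
at least $s$ and at least $t$, respectively.
\end{theorem}

In between lies a theorem of Thomassen~\cite{Th81}: every $(t+3)$-connected graph
has a cycle whose deletion leaves a $t$-connected graph.

For digraphs, the first case of the principle is true. Bermond and
Thomassen~\cite{BT} conjectured that $\delta^+(D)\ge 2k-1$ forces $k$ disjoint
cycles. Thomassen~\cite{Th83b} proved this for $k=2$ and found a finite bound for
every $k$, and Alon gave a linear bound.

\begin{theorem}[\cite{Al96}]\label{alon}
Every digraph $D$ with $\delta^+(D)\ge 64k$ has $k$ disjoint cycles.
\end{theorem}

Buci\'c~\cite{Bu} replaced $64k$ by $18k$, and recently Bang-Jensen, Wang and
Wang~\cite{BWW} replaced it by $(2+o(1))k$. It is natural to ask whether the rest
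of the principle carries over. K\"uhn, Osthus and Townsend~\cite{KOT} proved the
analogue of Theorem~\ref{HT} for tournaments, which had been conjectured by
Thomassen, and they raised the general problem.

\begin{question}[\cite{KOT}]\label{Q1}
Given $k,t\in\mathbb Z^+$, is there $c$ such that the vertex set of every strongly
$c$-connected digraph can be partitioned into $k$ sets, each inducing a strongly
$t$-connected digraph?
\end{question}

The analogue of Theorem~\ref{St} was proposed by Stiebitz and by Alon. Let
$F(s,t)$ be the least $d$ such that the vertex set of every digraph $D$ with
$\delta^+(D)\ge d$ has a partition into nonempty sets $P$ and $Q$ with
$\delta^+(D[P])\ge s$ and $\delta^+(D[Q])\ge t$. If there is no such $d$, put
$F(s,t)=\infty$.

\begin{question}[\cite{St95,Al06}]\label{Q2}
Is $F(s,t)$ finite? If so, how large is it?
\end{question}

Complete digraphs give $F(s,t)\ge s+t+1$, and the case $k=2$ of the
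Bermond--Thomassen conjecture gives equality for $s=t=1$. Christoph, Petrova and
Steiner~\cite{CPS} showed that all values $F(s,t)$ are finite if $F(2,2)$ is.
We know of no earlier lower bound that exceeds $s+t+1$ by a constant factor.

Our main result, Theorem~\ref{main}, answers Question~\ref{Q1} in the negative
for all $k\ge2$ and $t\ge1$. The answer remains negative if we ask only for
disjoint subdigraphs rather than a partition, unless all of them are allowed to be
cycles. So Theorem~\ref{alon} is the only case of the directed form of
Theorem~\ref{HT} that is true. Our second result, Theorem~\ref{out}, shows that the
directed form of Theorem~\ref{St} is false as well. Here we obtain lower bounds
only, and we do not determine $F(s,t)$.

Section~\ref{sec:pre} states the results and builds an auxiliary digraph used for
both. Theorems~\ref{main} and~\ref{out} are proved in Sections~\ref{sec:main}
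and~\ref{sec:out}.

\section{Preliminaries and statement of the main results}\label{sec:pre}

\subsection{Notation}
Let $[c]=\{1,\dots,c\}$. For a vertex $v$, let $N^+(v)$ and $N^-(v)$ be its sets of
out-neighbors and in-neighbors. The subdigraph of $D$ induced by $P$ is $D[P]$.
Subdigraphs and parts of partitions are always nonempty. In particular, a
subdigraph with positive minimum out-degree, or with positive minimum in-degree,
contains a cycle. The \emph{girth} of a digraph is the length of its shortest cycle.
An \emph{$m$-set} is a set with $m$ elements.

\subsection{Main results}

\begin{theorem}\label{main}
For every $c\in\mathbb Z^+$ there is a strongly $c$-connected digraph $D$ of girth
greater than $2c$ such that:
\begin{enumerate}[label=(\roman*)]
\item every subdigraph $H\subseteq D$ with $\delta^0(H)\ge2$ has a common vertex
with every cycle of $D$; and
\item $V(D)$ has no partition into sets $P$ and $Q$ with $\delta^0(D[P])\ge1$ and
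$\delta^0(D[Q])\ge1$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cormain}
Let $k\ge2$ and $t_1,\dots,t_k\in\mathbb Z^+$.
\begin{enumerate}[label=(\alph*)]
\item There is no $c$ such that every strongly $c$-connected digraph has a vertex
partition into $k$ sets, the $i$th of which induces a strongly $t_i$-connected
digraph.
\item There is $c$ such that every strongly $c$-connected digraph has $k$ disjoint
subdigraphs, the $i$th of which is strongly $t_i$-connected, if and only if
$t_1=\dots=t_k=1$.
\item There is no $c$ such that every strongly $c$-connected digraph has a cycle
whose deletion leaves a strongly $1$-connected digraph.
\end{enumerate}
All three statements remain true if the parts or subdigraphs are only required to
have the corresponding minimum semidegree.
\end{cor}

\begin{proof}
A union of sets that induce positive minimum semidegree also induces positive
minimum semidegree. So Theorem~\ref{main}(ii) gives (a) and (c). In (b), use
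Theorem~\ref{alon} if all $t_i$ equal $1$, and Theorem~\ref{main}(i) otherwise.
\end{proof}

When only out-degrees are constrained, we prove the following.

\begin{theorem}\label{out}
Let $t\ge2$ and $k\ge2$ be integers.
\begin{enumerate}[label=(\alph*)]
\item There is a digraph $D$ with $\delta^+(D)=2t-2$ in which every subdigraph $H$
with $\delta^+(H)\ge t$ has a common vertex with every cycle.
\item There is a digraph $D$ with $\delta^+(D)=(k+1)(t-1)$ whose vertex set has no
partition into $k$ sets, each inducing a digraph of minimum out-degree at least $t$.
\end{enumerate}
\end{theorem}

In (a), whichever cycle is deleted, no subdigraph of what remains has more than half
of the original minimum out-degree. Part (b) should be compared with the minimum
degree $k(t+1)-1$ that suffices for graphs by Theorem~\ref{St}. Since $F$ is
monotone in each variable, Theorem~\ref{out} yields the next bound.

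\begin{cor}\label{corout}
If $1\le s\le t$, then
\[
F(s,t)\ \ge\ \max\{2t-1,\,3s-2\}\ \ge\ \tfrac65(s+t)-\tfrac75 .
\]
\end{cor}

The constants $2$ and $3$ are the natural limits of our constructions, which
suggests a sharper form of Question~\ref{Q2}.

\begin{question}
Is $F(s,t)=(1+o(1))\max\{2t,3s\}$ for $s\le t$, as $t\to\infty$?
\end{question}

\subsection{A ring of layers}
We use a theorem of Anbalagan, Huang, Lovett, Norin, Vetta and Wu. They derived it
from a result of Haight~\cite{Hai} on difference sets, for an application to Nash
equilibria. We state it with all arcs reversed.

\begin{theorem}[\cite{AHL}]\label{AHL}
For all $g,m\in\mathbb Z^+$ there is a finite digraph of girth at least $g$ in which
every set of at most $m$ vertices has a common out-neighbor.
\end{theorem}

From it we build a cyclic sequence of layers in which every cycle contains an
$m$-set that feeds one of the layers.

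\begin{lemma}\label{ring}
For every $m\in\mathbb Z^+$ there are disjoint $2m$-sets $A_1,\dots,A_J$, indexed
modulo $J$, a set $K$ that is the union of some of them, and sets
$S_1,\dots,S_J\subseteq K$ with the following properties. Let $R$ be the digraph on
$A_1\cup\dots\cup A_J$ that has, for each $j$, all arcs from $A_{j-1}\cup S_j$ to
$A_j$. Then:
\begin{enumerate}[label=(R\arabic*)]
\item the nonempty sets $S_j$ are exactly the $m$-subsets of $K$;
\item if $S_j\ne\emptyset$, then $A_{j-1}$ and $A_j$ are disjoint from $K$; and
\item every cycle of $R$ has more than $m$ vertices in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Theorem~\ref{AHL} with $g=m+1$. Let $G$ be a strong component of the resulting
digraph that no arc leaves. Then $G$ has girth greater than $m$, and every set of at
most $m$ vertices of $G$ has a common out-neighbor in $G$. Let $p_1p_2\dots p_qp_1$
be a closed walk through all vertices of $G$. Take disjoint $2m$-sets
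$K_1,\dots,K_q$, let $K$ be their union, and put $\pi(v)=p_i$ for $v\in K_i$. For each
$m$-set $S\subseteq K$, choose an index $i(S)$ such that $p_{i(S)}$ is a common
out-neighbor of the vertices in $\pi(S)$.

The sets $A_j$ will be called \emph{layers}. We list them in $q$ consecutive
\emph{segments}. The $i$th segment begins with a new layer, for which
$S_j=\emptyset$. Next, for each $m$-set $S\subseteq K$ with $i(S)=i$, it has a new
layer, for which $S_j=S$. It ends with the layer $K_i$, for which $S_j=\emptyset$.
Properties (R1) and (R2) are immediate, and $R$ has no loops.

Extend $\pi$ by setting $\pi(v)=p_i$ for every $v$ in the $i$th segment, and consider
an arc $uv$ of $R$. If $u\notin K$, then $v$ lies in the next layer of the same
segment, so $\pi(u)=\pi(v)$. If $u\in K$, then either $v$ lies in the first layer of
the next segment, or $u\in S_j$ and $v\in A_j$ for some $j$. In both cases
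$\pi(u)\pi(v)$ is an arc of $G$. Hence every cycle $C$ of $R$ meets $K$, and $\pi$
maps it to a closed walk in $G$ of length $|V(C)\cap K|$. This length is at least the
girth of $G$, which proves (R3).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Apply Lemma~\ref{ring} with $m=2c$. The digraph $D$ contains all the layers $A_j$.
If $S_j=\emptyset$, then $D$ has all arcs from $A_{j-1}$ to $A_j$.

For each $j$ with $S_j\ne\emptyset$ we instead add a \emph{block} of new vertices.
It consists of a $2c$-set $Z_j$, the sets
\[
W_j=Z_j\times[c],\qquad X_j=W_j\times[c],\qquad Y'_j=X_j\times[c],
\]
and a set $Y''_j$ with one vertex $y_{S,Z}$ for each $c$-set $S\subseteq S_j$ and each
$c$-set $Z\subseteq Z_j$. All these sets are regarded as disjoint, and
$Y_j=Y'_j\cup Y''_j$. (Adding a vertex for every small subset is a device that goes
back to Thomassen~\cite{Th85}.) We add the following arcs:
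\begin{itemize}
\item all arcs from $A_{j-1}$ to $X_j$, from $S_j$ to $Y'_j$, from $Y'_j$ to $Z_j$,
and from $W_j$ to $A_j$;
\item for all $i\in[c]$, $z\in Z_j$, $w\in W_j$ and $x\in X_j$, the arcs from $z$ to
$(z,i)$, from $(w,i)$ to $w$, and from $x$ to $(x,i)$;
\item for each $y_{S,Z}\in Y''_j$, all arcs from $S$ to $y_{S,Z}$ and from $y_{S,Z}$
to $Z$.
\end{itemize}
This completes the definition of $D$. The neighborhoods of the new vertices are as
follows.

\medskip
\begin{center}
\begin{tabular}{c|l|l}
vertex in & in-neighbors & out-neighbors\\ \hline
$X_j$ & $A_{j-1}$ & $c$ vertices of $Y'_j$ and one of $W_j$\\
$Y'_j$ & $S_j$ and one vertex of $X_j$ & $Z_j$\\
$Y''_j$ & $c$ vertices of $S_j$ & $c$ vertices of $Z_j$\\
$Z_j$ & $Y'_j$ and some vertices of $Y''_j$ & $c$ vertices of $W_j$\\
$W_j$ & $c$ vertices of $X_j$ and one of $Z_j$ & $A_j$
\end{tabular}
\end{center}
\medskip

\noindent A vertex of $A_j$ has in-neighborhood $A_{j-1}$ if $S_j=\emptyset$, and
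$W_j$ otherwise.

Inside a block, all arcs go forward in the order $X_j,Y_j,Z_j,W_j$, and no arc joins
two different blocks. So every cycle $C$ of $D$ meets the layers. The $j$th block is
entered only from $A_{j-1}\cup S_j$ and is left only to $A_j$. Thus the vertices of
$C$ that lie in the layers, taken in their order on $C$, form a cycle of $R$. By (R3),
\begin{equation}\label{many}
\text{every cycle of $D$ has more than $2c$ vertices in $K$.}
\end{equation}
In particular, $D$ has girth greater than $2c$.

\medskip
{\bf Claim 1:} \emph{$D$ is strongly $c$-connected.}
Let $T\subseteq V(D)$ with $|T|<c$. Every layer has a vertex outside $T$. Let
$a\in A_{j-1}\smallsetminus T$ and $a'\in A_j\smallsetminus T$. If $S_j=\emptyset$, then
$aa'$ is an arc. Otherwise there are $2c^2$ disjoint arcs from $X_j$ to $W_j$. One of
them, say $xw$, avoids $T$, and $axwa'$ is a path in $D-T$. Going around the ring, we
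see that all layer vertices outside $T$ lie in a single strong component $D_0$ of
$D-T$.

Now consider the $j$th block. Each vertex of $X_j\cup Y_j$ has at least $c$
in-neighbors in the layers, and each vertex of $Z_j\cup W_j$ has at least $c$
in-neighbors in $X_j\cup Y_j$. So in $D-T$ every vertex of the block can be reached
from $D_0$. Moreover, each vertex in one of the sets $X_j,Y_j,Z_j,W_j$ has at least $c$
out-neighbors in the next set of the list $X_j,Y_j,Z_j,W_j,A_j$. So in $D-T$ every
vertex of the block can reach $D_0$. Hence $D_0=D-T$.

\medskip
{\bf Claim 2:} \emph{Statement {\rm(i)} holds.}
Suppose that a subdigraph $H$ with $\delta^0(H)\ge2$ is disjoint from a cycle $C$. By
\eqref{many} and (R1), there is $j$ with $\emptyset\ne S_j\subseteq V(C)$. Each vertex
of $Y_j$ has at most one in-neighbor outside $S_j$, so $H$ avoids $Y_j$. Each vertex of
$X_j$ has only one out-neighbor outside $Y_j$, so $H$ avoids $X_j$. Each vertex of
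$W_j$ has only one in-neighbor outside $X_j$, so $H$ avoids $W_j$. Therefore $H$ avoids
$A_j$.

Next suppose that $H$ avoids some layer $A_{i-1}$. If $S_i=\emptyset$, then all
in-neighbors of the vertices of $A_i$ lie in $A_{i-1}$, and so $H$ avoids $A_i$.
Otherwise all in-neighbors of the vertices of $X_i$ lie in $A_{i-1}$. Then $H$ avoids
$X_i$, and as before it avoids $W_i$ and $A_i$. By induction around the ring, $H$
avoids every layer. But $H$ contains a cycle, which contradicts \eqref{many}.

\medskip
{\bf Claim 3:} \emph{Statement {\rm(ii)} holds.}
Suppose that $\{P,Q\}$ is a partition of $V(D)$ with $\delta^0(D[P])\ge1$ and
$\delta^0(D[Q])\ge1$. Both parts contain cycles, so by \eqref{many} each has at least
$c$ vertices in $K$. By (R1), there is $j$ with $|S_j\cap P|=|S_j\cap Q|=c$. Since
$|Z_j|=2c$, we may assume by symmetry that $Z_j\cap Q$ contains a $c$-set $Z$. Put
$S=S_j\cap P$ and $y=y_{S,Z}$. If $y\in P$, then $y$ has no out-neighbor in its own
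part. If $y\in Q$, then $y$ has no in-neighbor in its own part. Both cases are
impossible. \qed

\section{Proof of Theorem~\ref{out}}\label{sec:out}

Throughout this section, $m=t-1$.

\subsection{Proof of (a)}
Take $R$ from Lemma~\ref{ring}. For each $j$ with $S_j\ne\emptyset$, choose an $m$-set
$A'_{j-1}\subseteq A_{j-1}$ and delete all arcs from $A_{j-1}\smallsetminus A'_{j-1}$ to
$A_j$. Call the result $R'$. A vertex of $A_j$ now has in-neighborhood $A_{j-1}$ if
$S_j=\emptyset$, and $A'_{j-1}\cup S_j$ otherwise. The latter union is disjoint by
(R2), so every vertex of $R'$ has in-degree $2m$.

Suppose that $H\subseteq R'$ satisfies $\delta^-(H)\ge m+1$ and is disjoint from a cycle
$C$ of $R'$. By (R1) and (R3), there is $j$ with $\emptyset\ne S_j\subseteq V(C)$. Each
vertex of $A_j$ has only $m$ in-neighbors outside $S_j$, so $H$ avoids $A_j$. For every
$i$, each vertex of $A_i$ has at most $m$ in-neighbors outside $A_{i-1}$. So if $H$
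avoids $A_{i-1}$, then it avoids $A_i$. Hence $H$ avoids every layer, which is absurd.
Reversing all arcs of $R'$ gives the required digraph. \qed

\subsection{Proof of (b)}
Put $d=(k+1)m$. The proof has two steps. First we show that vertices of out-degree $d$
can enforce a very general voting rule. Then we find voting rules under which every
partition leaves some vertex outvoted.

The first lemma adapts the classical fact that every monotone self-dual Boolean
function is a composition of majorities of three variables (see~\cite{Po}).

\begin{lemma}\label{circuit}
Let $\cF$ be a nonempty family of subsets of a finite set $U$, such that any $k$
members of $\cF$, not necessarily distinct, have at least $d$ common elements. Then
there are an acyclic digraph $B$ with $U\subseteq V(B)$ and a \emph{root}
$r\in V(B)\smallsetminus U$ with the following properties.
\begin{enumerate}[label=(B\arabic*)]
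\item The vertices of $U$ have out-degree $0$, and all other vertices have
out-degree $d$.
\item Let $P\subseteq V(B)$ be such that every vertex of $P\smallsetminus U$ has more
than $m$ out-neighbors in $P$. If $P$ is disjoint from some member of $\cF$, then
$r\notin P$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|\cF|$. If $|\cF|\le k$, let $V(B)=U\cup\{r\}$, and give $r$ as
out-neighbors $d$ elements common to all members of $\cF$. Both properties hold.

Otherwise choose distinct members $F_1,\dots,F_{k+1}$ of $\cF$, and let
$\cF_i=\cF\smallsetminus\{F_i\}$. For each $i$, take $m$ copies of the digraph given by
induction for $\cF_i$. Let all $d$ copies share $U$ and be otherwise disjoint. Add a
new root $r$ whose out-neighbors are the $d$ roots of the copies. Then (B1) holds. Let
$P$ be as in (B2), and disjoint from $F\in\cF$. The set $F$ belongs to at least $k$ of
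the families $\cF_i$. By induction, at least $km$ out-neighbors of $r$ lie outside $P$.
So $r$ has at most $m$ out-neighbors in $P$, and $r\notin P$.
\end{proof}

For a function $w$ on $U$ and a set $P\subseteq U$, write $w(P)=\sum_{v\in P}w(v)$.

\begin{lemma}\label{weights}
For every $C>0$ and every sufficiently large even $N$, there are an $N$-set $U$ and
functions $w_u\colon U\to\{4k-1,4k,4k+1\}$, one for each $u\in U$, with the following
property. Every partition of $U$ into $k$ nonempty parts has a part $P$ and an element
$u\in P$ such that
\[
k\,w_u(P)\le w_u(U)-C.
\]
\end{lemma}

\begin{proof}
Let $U=[N]$. For $u<v$, choose $\sigma_{uv}\in\{-1,1\}$ uniformly and independently. Put
$\sigma_{vu}=-\sigma_{uv}$, $\sigma_{uu}=0$, and $w_u(v)=4k+\sigma_{uv}$. Implicit
constants below depend only on $k$ and $C$.

Fix a partition of $U$ into nonempty parts $P_1,\dots,P_k$ of sizes
$n_1\le\dots\le n_k$, and put $\Delta=N-kn_1\ge0$. Let $\varepsilon_{uv}=k-1$ if $u$ and
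$v$ lie in the same part, and $\varepsilon_{uv}=-1$ otherwise. For $u\in P_i$ define
\begin{equation}\label{g}
g_u=k\,w_u(P_i)-w_u(U)=4k(kn_i-N)+\sum_{v\in U}\varepsilon_{uv}\sigma_{uv}.
\end{equation}
Call the partition \emph{bad} if $g_u>-C$ for all $u\in U$. There are at most $k^N$
partitions, so it suffices to show that each is bad with probability $o(k^{-N})$,
uniformly.

\medskip
{\bf Case 1:} $\Delta\ge N/2$. For $u\in P_1$, equation \eqref{g} gives
$g_u\le-2kN+kN\le-C$. So the partition is never bad.

\medskip
{\bf Case 2:} $N^{2/3}\le\Delta<N/2$. Then $n_1>N/(2k)$. Sum \eqref{g} over $P_1$. The
terms with $u,v\in P_1$ cancel in pairs, so
\[
\sum_{u\in P_1}g_u=-4k\Delta n_1-\sum_{u\in P_1,\ v\notin P_1}\sigma_{uv}.
\]
If the partition is bad, then the last sum is less than
$-n_1(4k\Delta-C)\le-2k\Delta n_1<-N^{5/3}$. It is a sum of at most $N^2/4$ independent
random signs. By Hoeffding's inequality, this happens with probability at most
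$\exp(-2N^{4/3})=o(k^{-N})$.

\medskip
{\bf Case 3:} $\Delta<N^{2/3}$. The numbers $kn_i-N$ sum to zero and are all at least
$-\Delta$, so each is $O(N^{2/3})$ in absolute value. Since $\varepsilon$ is symmetric
and $\sigma$ is skew-symmetric, \eqref{g} gives
\[
\sum_{u\in U}g_u=4k\sum_{i=1}^k n_i(kn_i-N)=4\sum_{i=1}^k(kn_i-N)^2=O(N^{4/3}).
\]
Suppose that the partition is bad. Then $|g_u|\le g_u+2C$ for all $u$, and so
$\sum_u|g_u|=O(N^{4/3})$. Hence there is a constant $C'=C'(k,C)$ such that
$|g_u|\le C'N^{1/3}$ for all but at most $N/4$ elements $u$. In particular, this
inequality holds for at least $N/4$ elements of $U_1=[N/2]$.

Condition on the signs $\sigma_{uv}$ with $u,v\in U_1$. The variables $g_u$ with
$u\in U_1$ are then independent. Each is a constant plus a sum of $N/2$ independent
random signs, with coefficients of absolute value at least $1$. By Erd\H os's form of
the Littlewood--Offord lemma~\cite{Er}, such a sum lies in a given interval of length
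$1$ with probability $O(N^{-1/2})$. So each event $|g_u|\le C'N^{1/3}$ has conditional
probability $O(N^{-1/6})$. The partition is therefore bad with probability at most
\[
2^{N/2}\bigl(O(N^{-1/6})\bigr)^{N/4}=o(k^{-N}).\qedhere
\]
\end{proof}

Now apply Lemma~\ref{weights} with $C=(4k+1)d$ and with $N\ge C$ large. For $u\in U$, let
\[
\cF_u=\{F\subseteq U:\ k\,w_u(U\smallsetminus F)\le w_u(U)-C\}.
\]
This family contains $U$. The complements of any $k$ of its members have total weight at
most $w_u(U)-C$. So the intersection of these members has weight at least $C$, and hence
has at least $d$ elements. Thus Lemma~\ref{circuit} applies to $\cF_u$ and gives a
digraph $B_u$.

For each $u\in U$, take $d$ copies of $B_u$. Let all copies, for all $u$, share $U$ and
be otherwise disjoint. Form $D$ from their union by adding an arc from each $u\in U$ to
the root of each of the $d$ copies of $B_u$. By (B1), every vertex of $D$ has out-degree
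$d$. Moreover, $D-U$ is acyclic.

Suppose that $V(D)$ has a partition into $k$ sets, each inducing minimum out-degree at
least $t=m+1$. Each part contains a cycle and therefore meets $U$. By
Lemma~\ref{weights}, there are a part $P$ and a vertex $u\in P\cap U$ such that
$U\smallsetminus P\in\cF_u$. Apply (B2) to the intersection of $P$ with each copy of
$B_u$. It shows that none of the roots of these copies belongs to $P$. So $u$ has no
out-neighbor in $P$, a contradiction. \qed

\end{document}
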